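\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[Sharp stability of the non-abelian $X$-ray transform]{Sharp Lipschitz stability of the non-abelian $X$-ray transform for rough potentials in dimension $\ge 3$}
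\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-abelian $X$-ray transform sends a matrix potential $\Phi$ on a Riemannian manifold to its scattering data $C_\Phi$. In dimension at least three and under the foliation condition, Bohr proved a H\"older stability estimate whose exponent and constant depend on an unspecified number of derivatives of the potentials. We prove two Lipschitz estimates with the sharp loss of half a derivative, for partial as well as full data. The first, from $L^2$ data to $H^{-1/2}$, holds for all measurable potentials bounded by $A$, with constant $Ce^{CA^2}$ in every matrix size. The second, from $H^{1/2}$ data to $L^2$, is uniform on balls of $C^\epsilon$ for every $\epsilon>0$. We show that $L^\infty$ cannot be replaced by $L^p$ with $p<\infty$, that $\epsilon$ cannot be zero, and that $A^2$ is the optimal growth among bounds independent of the matrix size.
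\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a compact, connected, non-trapping Riemannian manifold of dimension $d\ge3$ with strictly convex boundary. Along a unit-speed geodesic $\gamma$, a bounded Borel potential $\Phi:M\to\C^{m\times m}$ generates a propagator $P_\Phi$ by
\[
\partial_tP_\Phi(t,t')+\Phi(\gamma(t))P_\Phi(t,t')=0,\qquad P_\Phi(t',t')=\id .
\]
If $\gamma:[0,\tau]\to M$ joins two boundary points, then $C_\Phi(\gamma)=P_\Phi(0,\tau)$ is the \emph{scattering data}, or \emph{non-abelian $X$-ray transform}, of $\Phi$. We ask how well $\Phi$ is determined on an open set $O\subset M$ by the data on geodesics that stay in $O$. For $\mathfrak{so}(3)$-valued potentials this is the inverse problem of polarimetric neutron tomography.

Under a convexity condition on $O$, uniqueness for smooth potentials is due to Paternain, Salo, Uhlmann and Zhou \cite{PSUZ}, and Bohr \cite{Bohr} strengthened it to H\"older stability. The discussion in \cite[\S1.2]{Bohr} raises two questions. Is there a Lipschitz estimate, with the data measured in $H^1$ or even in $H^{1/2}$? And how many derivatives of the potentials must be bounded for the constants to be uniform? We answer both.

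\subsection{Notation and Background}
Let $SM$ be the unit sphere bundle and $\mathbf n$ the inward unit normal. Geodesics with endpoints on $\partial M$ are parametrised by $\partial_+SM=\{(z,v)\in\partial SM:\mu:=\langle \mathbf n,v\rangle\ge0\}$. We write $L^2_\mu$ for the $L^2$-space with weight $\mu$, whose norm is at most the usual $L^2$-norm. The geodesics contained in $O$ form a relatively open set $\M_O\subset\partial_+SM$. Functions in $C_c^\infty(O)$ need not vanish on $\partial M$, and likewise for $\M_O$. For matrix-valued functions, $L^\infty$-norms refer to the operator norm and Sobolev norms to the Frobenius norm.

\begin{definition}[\cite{PSUZ}]
The open set $O$ satisfies the \emph{foliation condition} if it carries a smooth strictly convex function $\rho$ such that $\{\rho\ge c\}$ is compact whenever $c>\inf_O\rho$.
\end{definition}

\begin{theorem}[{Bohr \cite[Theorem 1.3]{Bohr}}]\label{t:bohr}
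Let $O$ satisfy the foliation condition and let $K\subset O$ be compact. There is an integer $k$ such that smooth potentials obey
\[
\|\Phi-\Psi\|_{L^2(K)}\le C\,\|C_\Phi-C_\Psi\|_{L^2(\M_O)}^{\beta},
\]
where $C>0$ and $\beta\in(0,1)$ can be chosen uniformly on balls of $C^k(M)$.
\end{theorem}

The integer $k$ is not specified, and $\beta$ is halved at each step of a layer stripping argument whose length depends on the potentials.

The Euclidean problem was treated by Novikov \cite{Nov} and Eskin \cite{Esk}. On simple surfaces, Monard, Nickl and Paternain \cite{MNP} proved an $L^2$--$H^1$ Lipschitz estimate for skew-Hermitian potentials, uniform on $C^1$-balls. In dimension $d\ge3$, both \cite{PSUZ} and \cite{Bohr} rest on the method of Uhlmann and Vasy \cite{UV}. Vasy \cite{Vasy} later removed the layer stripping for the unweighted transform by a semiclassical argument, under a condition on conjugate points. Estimates with the sharp half derivative are known for linear transforms with smooth or trivial weights: see Holman and Uhlmann \cite{HU} for $H^{-1/2}$--$L^2$ on a complement of the kernel, and Assylbekov and Stefanov \cite{AS} and Paternain and Salo \cite{PS21} for $L^2$--$H^{1/2}$. For weights that are merely continuous, injectivity can fail in every dimension \cite{GN}.

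\subsection{Main results}
Embed $M$ in a closed Riemannian manifold $\hat M$ of the same dimension, extend functions on $M$ by zero, and write $\|f\|_s=\|f\|_{H^s(\hat M)}$. Functions on $\partial_+SM$ are extended by zero to $\partial SM$.

\begin{theorem}\label{t:main}
Let $O\subset M$ satisfy the foliation condition.
\begin{enumerate}[label=(\roman*)]
\item For every $\chi\in C_c^\infty(O)$ there is $C=C(M,g,O,\chi)$ such that, for all $m\ge1$, $A\ge0$ and all $\Phi,\Psi\in L^\infty(M,\C^{m\times m})$ of norm at most $A$,
\begin{equation}\label{e:main1}
\|\chi(\Phi-\Psi)\|_{-1/2}\le Ce^{CA^2}\,\|C_\Phi-C_\Psi\|_{L^2_\mu(\M_O)} .
\end{equation}
\item For every compact $K\subset O$ there is $\theta\in C_c^\infty(\M_O)$ such that, for all $\epsilon,B>0$ and all $\Phi,\Psi\in C^\epsilon(M,\C^{m\times m})$ of norm at most $B$,
\begin{equation}\label{e:main2}
\|\Phi-\Psi\|_{L^2(K)}\le C'\,\|\theta(C_\Phi-C_\Psi)\|_{H^{1/2}(\partial SM)},
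\end{equation}
where $C'=C'(M,g,O,K,m,\epsilon,B)$.
\end{enumerate}
\end{theorem}

Conjugate points are allowed, and the estimates hold up to $\partial M$. Since $C_\Phi-C_\Psi$ tends to zero at the glancing set $S\partial M$, \eqref{e:main2} implies the same estimate with $\|C_\Phi-C_\Psi\|_{H^1(\M_O)}$ on the right. Part (i) extends the uniqueness theorem of \cite{PSUZ} for potentials to the class $L^\infty$. We also prove the reverse inequality
\begin{equation}\label{e:forward}
\|C_\Phi-C_\Psi\|_{L^2_\mu(\partial_+SM)}\le Ce^{CA}\|\Phi-\Psi\|_{-1/2}.
\end{equation}
So if $M$ carries a strictly convex function, then $\Phi\mapsto C_\Phi$ is bi-Lipschitz from $H^{-1/2}$ to $L^2_\mu$ on every $L^\infty$-ball. In the norms of Theorem \ref{t:bohr} we obtain the following.

\begin{corollary}\label{c:holder}
Let $s>0$, let $K\subset O$ be compact and let $\Phi,\Psi$ be as in Theorem \ref{t:main}(i), with $\Phi-\Psi\in H^s(M)$. Then, with $C=C(M,g,O,K,s)$,
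\[
\|\Phi-\Psi\|_{L^2(K)}\le Ce^{CA^2}\,\|\Phi-\Psi\|_{H^s(M)}^{\frac1{2s+1}}\,\|C_\Phi-C_\Psi\|_{L^2(\M_O)}^{\frac{2s}{2s+1}} .
\]
In particular, Theorem \ref{t:bohr} holds for every $k\ge1$ with $\beta=2k/(2k+1)$.
\end{corollary}

These statements are sharp in the following four respects.

\begin{theorem}\label{t:sharp}
Let $M=O$ be the closed Euclidean unit ball in $\R^d$, $d\ge3$. Take $\chi=1$ and let $K$ be the concentric closed ball of radius $1/2$.
\begin{enumerate}[label=(\alph*)]
\item On balls of $L^\infty\cap H^s$, the exponent $2s/(2s+1)$ cannot be increased.
\item For $m=1$ and $p<\infty$, the constant in \eqref{e:main1} cannot be chosen uniformly for smooth potentials in an $L^p$-ball.
\item For $m=1$ there are smooth, uniformly bounded $\Phi_n,\Psi_n$ supported in $K$ with
\[
\inf_n\|\Phi_n-\Psi_n\|_{L^2(K)}>0,\qquad \|C_{\Phi_n}-C_{\Psi_n}\|_{H^{1/2}(\partial SM)}\to0 .
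\]
Thus \eqref{e:main2} fails for $\epsilon=0$, with any modulus of continuity.
\item There are $c,C>0$ such that for every large $A$ one can find $m$ and smooth $\Phi,\Psi:M\to\R^{m\times m}$, bounded by $A$, with
\[
\|\Phi-\Psi\|_{-1/2}\ge A^{-C},\qquad \|C_\Phi-C_\Psi\|_{L^2(\partial_+SM)}\le e^{-cA^2}.
\]
\end{enumerate}
\end{theorem}

In (d) the size $m$ depends on $A$. We do not determine the best growth in $A$ for a fixed $m\ge2$.

\subsection{Key ideas and structure}\label{ss:ideas}
Let $M_1\subset\hat M$ be obtained from $M$ by adding a thin collar. It is non-trapping with strictly convex boundary, and its geodesics do not return to $M$ after leaving it (\S\ref{ss:ext}). Let $\G$ be the manifold of maximal unit-speed geodesics $\gamma:[0,\tau_\gamma]\to M_1$ with $\tau_\gamma>0$. We give it the measure $d\gamma$ for which $d\gamma\,dt$ is Liouville measure. On the geodesics that meet $M$, this is the measure of $L^2_\mu(\partial_+SM)$, by Santal\'o's formula. A \emph{weight} is a bounded measurable operator-valued function $W(\gamma,t)$, which we also regard as a function on $SM_1$, and
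\[
I_Wf(\gamma)=\int W(\gamma,t)f(\gamma(t))\,dt .
\]
Differentiating $P_\Phi(a,t)P_\Psi(t,b)$ in $t$ gives
\begin{equation}\label{e:duhamel}
P_\Phi(a,b)-P_\Psi(a,b)=\int_a^bP_\Phi(a,t)\,(\Phi-\Psi)(\gamma(t))\,P_\Psi(t,b)\,dt .
\end{equation}
This yields the usual pseudo-linearisation (compare \cite[Lemma 1.5]{Bohr}):
\begin{equation}\label{e:pseudo}
C_\Phi-C_\Psi=I_W(\Phi-\Psi)\ \text{ on }\G,\qquad W(\gamma,t)Y=P_\Phi(0,t)\,Y\,P_\Psi(t,\tau_\gamma).
\end{equation}
For bounded potentials, $W$ is only measurable in $\gamma$. However, $W^{-1}\partial_tW$ is the map $Y\mapsto\Phi Y-Y\Psi$, which has norm at most $2A$.

Our main tool is a Carleman estimate, with large parameter $N$, in which the $X$-ray transform of $f$ controls the weighted $H^{-1}$-norms of the one-variable functions $f\circ\gamma$ in mean square over $\gamma$. Such a norm can be paired with a Lipschitz function of $t$ on each geodesic separately. Hence both the weight and the commutators with a partition of unity can be absorbed once $N\gg A^2$, and $W$ is never differentiated in $\gamma$.

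The use of exponential weights and of geodesics tangent to the foliation comes from \cite{UV}, as does the Gaussian computation that gives ellipticity. The large parameter and its parabolic scaling follow \cite{Vasy}. Paternain and Salo \cite{PS23} absorbed attenuations by a different Carleman estimate, in negative curvature and with weights in the vertical Fourier degree.

Section \ref{s:forward} contains forward estimates in a form that is invariant under rescaling. Section \ref{s:local} proves the Carleman estimate on small boxes, and Section \ref{s:weighted} globalises it. Theorem \ref{t:main} is proved in Section \ref{s:proof} and Theorem \ref{t:sharp} in Section \ref{s:sharp}. Section \ref{s:stat} records a statistical consequence.

\section{Forward Estimates}\label{s:forward}

In Sections \ref{s:forward}--\ref{s:weighted}, functions take values in a Hilbert space and no constant depends on its dimension. We write $B_R$ for the Euclidean ball of radius $R$ about $0$, and $\jb t=(1+|t|^2)^{1/2}$. If $w$ is an operator-valued Lipschitz function on an interval $I$ and $F\in L^2(\R)$ is supported in $I$, then
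\begin{equation}\label{e:pair}
\Big|\int wF\,dt\Big|\lesssim\big(\|w\|_{H^1(I)}+\|w\|_{L^\infty(I)}\big)\|F\|_{H^{-1}(\R)},
\end{equation}
where $w$ and $\dot w$ are measured in operator norm. To see this, extend $w$ so that it decays linearly to zero within unit distance of $I$, and pair the integral with a unit vector.

The next two lemmas are forms of velocity averaging \cite{GLPS}.

\begin{lemma}\label{l:kernel}
Let $a(z,v,t)$ be a measurable scalar function on $\R^d\times\R^d\times\R$, supported in $B_R$, with $[a]=\sup_t\|a(\cdot,\cdot,t)\|_{C^{d+7}}<\infty$. For $j\in\{0,1\}$ and $|s|\le1$, the operator
\[
f\mapsto\iint t^ja(z,v,t)f(z+tv)\,dv\,dt
\]
maps $H^s(\R^d)$ to $H^{s+1+j}(\R^d)$ with norm at most $C_R[a]$.
\end{lemma}

\begin{proof}
On the Fourier side the kernel is $(2\pi)^{-d}\int t^j\hat a(\zeta'-\zeta,-t\zeta,t)\,dt$, where $\hat a$ is the transform in $(z,v)$. Its modulus is at most
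\[
C_R[a]\jb{\zeta'-\zeta}^{-d-4}\int_{-R}^R|t|^j\jb{t\zeta}^{-3}dt\le C'_R[a]\jb{\zeta'-\zeta}^{-d-4}\jb\zeta^{-1-j}.
\]
The inequalities of Peetre and Young finish the proof.
\end{proof}

\begin{lemma}\label{l:average}
Fix $0<s\le\frac12$, $\sigma>s$, $C_0\ge1$, $\vartheta\in C_c^\infty(\R)$ and a bounded subset of $C^\infty(\bar B_2)$. Let $\kappa:\bar B_2\to M_1^\inter$ be an embedding, let $r,J>0$, and let $\mathcal E\subset\G$ be a measurable set of geodesics, with measurably chosen origins of time. Assume that
\begin{enumerate}[label=(\alph*)]
\item the Christoffel symbols of $\kappa^*g$ lie in the given set, and $\det\kappa^*g\le J^2$;
\item for $\gamma\in\mathcal E$, the curve $z_\gamma(t)=\kappa^{-1}(\gamma(rt))$ satisfies $|\dot z_\gamma(t)|\le C_0$ whenever $t\in\supp\vartheta$ and $\gamma(rt)\in\kappa(\bar B_1)$.
\end{enumerate}
Then, with a constant depending only on the fixed data, all $f\in L^2$ supported in $\kappa(\bar B_1)$ satisfy
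\[
\int_{\mathcal E}\|\vartheta(t)f(\gamma(rt))\|^2_{H^{-\sigma}(\R_t)}\,d\gamma\lesssim J^2r^{-d-1}\|f\circ\kappa\|^2_{H^{-s}(\R^d)}.
\]
\end{lemma}

\begin{proof}
Let $Z(t)=Z(z,v,t)$ be the geodesic of $\kappa^*g$, of any speed, with initial data $(z,v)$. Take $0\le q\in C_c^\infty(B_{7/4}\times B_{5C_0})$ equal to $1$ on $B_{3/2}\times B_{4C_0}$. For small $t_0$ and $|t|,|t'|\le t_0$, the map
\begin{equation}\label{e:change}
(z,v)\mapsto\Big(Z(t'),\frac{Z(t)-Z(t')}{t-t'}\Big)
\end{equation}
is bounded in $C^\infty$ and $C^1$-close to the identity on $B_{7/4}\times B_{5C_0}$. Choose a real $\phi\in C_c^\infty(-t_0,t_0)$ equal to $1$ on $[-t_0/2,t_0/2]$. We claim that
\begin{equation}\label{e:core}
\iint q\,\|\phi\,F(Z(z,v,\cdot))\|^2_{H^{-\sigma}}\,dz\,dv\lesssim\|F\|^2_{H^{-s}},\qquad F\in L^2(\R^d).
\end{equation}
If $s=\frac12$, then $\jb\cdot^{-2\sigma}$ is the Fourier transform of a bounded function $k$, and the left side is
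\[
\iint k(t-t')\phi(t)\phi(t')\iint q\,\langle F(Z(t)),F(Z(t'))\rangle\,dz\,dv\,dt\,dt'.
\]
For each $t'$, make the substitution \eqref{e:change} and apply Lemma \ref{l:kernel} with $j=0$ and time variable $t-t'$. This proves \eqref{e:core} for $s=\frac12$. The remaining cases follow by interpolation with the obvious case $s=\sigma=0$.

Now put $F=f\circ\kappa$ and $f_\gamma(t)=f(\gamma(rt))$. With $\phi_0\in C_c^\infty(-t_0/2,t_0/2)$ of integral one, write $\vartheta f_\gamma=\int\vartheta\,\phi_0(\cdot-t_1)f_\gamma\,dt_1$. The times $t_1$ that contribute lie in a bounded interval. By (b) they satisfy $|z_\gamma(t_1)|<3/2$ and $|\dot z_\gamma(t_1)|<2C_0$, if $t_0$ is small. For such $t_1$ and $1\le\varsigma\le2$, a dilation gives
\[
\|\vartheta\,\phi_0(\cdot-t_1)f_\gamma\|_{H^{-\sigma}}\lesssim\|\phi\,F(Z(z,v,\cdot))\|_{H^{-\sigma}},\qquad (z,v)=(z_\gamma(t_1),\varsigma\dot z_\gamma(t_1)).
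\]
The map $(\gamma,t_1,\varsigma)\mapsto(z,v)$ is injective, and the definition of $d\gamma$ gives
\[
r\varsigma^{d-1}\,d\gamma\,dt_1\,d\varsigma=r^{-d}\det(\kappa^*g)\,dz\,dv .
\]
Apply Cauchy--Schwarz in $t_1$, integrate over $\gamma$ and $\varsigma$, and use \eqref{e:core}.
\end{proof}

\begin{corollary}\label{c:forward}
Let $M'\subset M_1^\inter$ be compact and $s,\sigma$ as above. If $f\in L^2$ is supported in $M'$ and the weight $W$ is Lipschitz in $t$, then
\begin{gather}
\int_\G\|f\circ\gamma\|^2_{H^{-\sigma}(\R)}\,d\gamma\lesssim\|f\|_{-s}^2,\label{e:globalav}\\
\|I_Wf\|_{L^2(\G)}\lesssim\sup_\gamma\|W(\gamma,\cdot)\|_{H^1}\,\|f\|_{-1/2}.\label{e:IW}
\end{gather}
In particular \eqref{e:forward} holds.
\end{corollary}

\begin{proof}
For \eqref{e:globalav}, use a finite partition of unity and Lemma \ref{l:average} with $r=1$. The lengths of geodesics meeting $M'$ are bounded below, so \eqref{e:pair} gives \eqref{e:IW}. Combining \eqref{e:IW} with \eqref{e:pseudo} gives \eqref{e:forward}.
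\end{proof}

\section{Local Inversion at the Parabolic Scale}\label{s:local}

We fix a relatively open set $O_1\subset M_1$ and a smooth function $x$ with
\begin{equation}\label{e:x}
\begin{gathered}
O_1\cap M\subset O,\qquad x:O_1\to(-\infty,1]\text{ strictly convex},\\
\{x\ge0\}\text{ compact},\qquad dx\neq0\text{ on }\{x\ge0\}.
\end{gathered}
\end{equation}
By Lemma \ref{l:x}, every point of $O$ lies in $\{x>0\}$ for some such choice.

Let $\T\subset\G$ be the set of geodesics tangent to a level set of $x$ at some point of $\{x>0\}\cap M_1^\inter$. In this section and the next, we put the origin of time at that point and write $x_\gamma=x(\gamma(0))$. By convexity, $\gamma$ stays in $\{x\ge x_\gamma\}$, and
\begin{equation}\label{e:convex}
x(\gamma(t))\ge x_\gamma+c_0t^2,\qquad |dx(\dot\gamma(t))|\le C|t|,
\end{equation}
where $2c_0>0$ is a lower bound for the Hessian of $x$ on $\{x\ge0\}$. The hypersurface $\{dx(v)=0\}\subset SM_1$ is transversal to the geodesic flow over $\{x\ge0\}$. So in terms of $\dot\gamma(0)$, the measure $d\gamma$ on $\T$ has a density that is bounded above and below.

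For $N\ge4$, $\gamma\in\T$ and a function $u$ on $M_1$, put
\[
h_\gamma=\sqrt{x_\gamma/N},\qquad u_\gamma(t)=u(\gamma(h_\gamma t)),\qquad E_\gamma(t)=\Big(\frac{x_\gamma}{x(\gamma(h_\gamma t))}\Big)^N .
\]
We extend $u_\gamma$ by zero to $\R$. By \eqref{e:convex}, uniformly in $N$ and $\gamma$,
\begin{equation}\label{e:E}
E_\gamma(t)\le(1+c_0t^2/N)^{-N}\lesssim\jb t^{-8},\qquad|\dot E_\gamma(t)|\lesssim|t|E_\gamma(t).
\end{equation}
We shall compare the two quadratic forms
\[
\I(u)=\int_\T\Big|\int E_\gamma^2u_\gamma\,dt\Big|^2d\gamma,\qquad\J(u)=\int_\T\|E_\gamma u_\gamma\|^2_{H^{-1}(\R)}\,d\gamma .
\]
The first is a weighted $L^2$-norm, squared, of the $X$-ray transform of $x^{-2N}u$. By \eqref{e:pair} and \eqref{e:E}, its integrand is at most a constant times that of the second.

For $p\in M\cap\{x\ge0\}$ choose coordinates $(x-x(p),y)$ centred at $p$ in which the Hessian of $x$ at $p$, restricted to $\ker dx$, is $|dy|^2$. By compactness, these charts can be taken with uniform bounds. Let $\kappa_{p,r}(z)$, for $z=(z_0,z')\in\R\times\R^{d-1}$, be the point with
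\[
x=x(p)+r^2z_0,\qquad y=rz'.
\]
There is $r_0\in(0,1]$ such that $\kappa_{p,r}$ embeds $\bar B_2$ in $O_1\cap M_1^\inter$ for all $p$ and $r\le r_0$. The rescaling multiplies each Christoffel symbol by a positive power of $r$, except for the symbols $\Gamma^x_{y_iy_j}$, where the factor is $1$. Hence Lemma \ref{l:average}(a) holds with $J=Cr^{d+1}$. Moreover, as $r\to0$ the geodesic equation converges to
\begin{equation}\label{e:model}
\ddot z_0=|\dot z'|^2,\qquad\ddot z'=0,
\end{equation}
with coefficients converging in $C^\infty_{\rm loc}(\R^d)$, uniformly in $p$. For $u$ supported near $p$, define
\[
\|u\|_{p,r}^2=r^{d+1}\|u\circ\kappa_{p,r}\|^2_{H^{-1/2}(\R^d)}=c\int\frac{|\hat u(\xi,\eta)|^2}{\jb{(r^2\xi,r\eta)}}\,d\xi\,d\eta,
\]
where $\hat u$ is the Fourier transform in the unscaled chart. This is non-increasing in $r$.

\begin{proposition}\label{p:local}
There is a constant $C$ with the following property. For every $R\ge1$ there is $N(R)$ such that, if $N\ge N(R)$, $p\in M\cap\{x>0\}$, $h=\sqrt{x(p)/N}$ and $u\in L^2$ is supported in $\kappa_{p,h}(B_R)$, then
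\[
\J(u)\le C\|u\|^2_{p,h}\le C^2\I(u).
\]
\end{proposition}

It matters that $C$ is independent of $R$. In the proof, only constants written $C_R$ depend on $R$.

\begin{proof}
Put $U=u\circ\kappa_{p,h}$ and note that $x/x(p)=1+z_0/N$ in this chart. We use a further parameter $S$, large in terms of $R$, and take $N$ large in terms of $R$ and $S$.

\smallskip\noindent\textbf{Step (1).} \emph{The geodesics with $\gamma(0)\notin\kappa_{p,h}(B_S)$ contribute at most $C_Re^{-S/4}\|u\|_{p,h}^2$ to $\J(u)$ and to $\I(u)$.}

It suffices to treat $\J$. Let $\Delta=(x(p)-x_\gamma)/h^2<N$. If $\gamma(t)\in\supp u$, then $c_0t^2\le(\Delta+R)h^2$ by \eqref{e:convex}. If in addition $\Delta\le S/2$, then the rescaled coordinates of $\gamma(0)$ have size at most $S/2+R+C\sqrt{S+R}<S$. So we need only consider the families
\[
\mathcal E_b=\{\gamma\in\T:b^2\le\Delta<4b^2\},\qquad b=2^j\sqrt{S/2},\quad j\ge0 .
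\]
Put $r=\min(bh,r_0)$. Then $r\ge Rh$, so $\supp u\subset\kappa_{p,r}(\bar B_1)$. If $\gamma\in\mathcal E_b$ and $\gamma(t)\in\kappa_{p,r}(\bar B_1)$, then $x(\gamma(t))-x_\gamma\lesssim r^2$, and hence $|t|+|dx(\dot\gamma(t))|\lesssim r$. Thus Lemma \ref{l:average} applies to $\kappa_{p,r}$ and $\mathcal E_b$, with a fixed $\vartheta$ that equals $1$ at all relevant times.

We have $E_\gamma u_\gamma=(1-\Delta/N)^N\tilde u_\gamma$, where $\tilde u=(x(p)/x)^Nu$ satisfies $\|\tilde u\|_{p,h}\le C_R\|u\|_{p,h}$. Passing from the time scale $r$ to the smaller scale $h_\gamma$ multiplies a squared $H^{-1}$-norm by at most $(r/h_\gamma)^3\le b^3(1-\Delta/N)^{-3/2}$. Since $(1-\Delta/N)^{2N-3/2}\le e^{-\Delta}$, we get
\[
\int_{\mathcal E_b}\|E_\gamma u_\gamma\|_{H^{-1}}^2d\gamma\lesssim b^3e^{-b^2}\|\tilde u\|^2_{p,r}\le b^3e^{-b^2}\|\tilde u\|^2_{p,h}.
\]
Summing over $b$ proves the claim.

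\smallskip\noindent\textbf{Step (2).} \emph{Passage to the model.}
Let $q_1\in C_c^\infty(B_2)$ be radial, non-increasing and equal to $1$ on $B_1$. Let $q_2\ge0$ be a non-zero smooth radial function on $\R^{d-1}$, supported in $\{1<|\omega|<2\}$. Denote by $Z(t)$ the geodesic in the chart $\kappa_{p,h}$ with $Z(0)=z$ and $\dot Z(0)=(0,\omega)$, and put $\mathsf e(t)=\big((N+z_0)/(N+Z_0(t))\big)^N$. With $k_1(t)=\frac12e^{-|t|}$ and $k_2=1$, define
\begin{multline*}
Q^S_{N,j}(U)=\iint q_1(z/S)q_2(\omega)\iint k_j(t-t')\,\mathsf e(t)^j\,\mathsf e(t')^j\\
\times\langle U(Z(t)),U(Z(t'))\rangle\,dt\,dt'\,dz\,d\omega .
\end{multline*}
The inner double integral is $\|\mathsf e\,U(Z)\|^2_{H^{-1}}$ for $j=1$, and $|\int \mathsf e^2U(Z)\,dt|^2$ for $j=2$. By \eqref{e:convex}, only times in an interval $[-t_*,t_*]$ with $t_*=t_*(R,S)$ contribute, so we may insert smooth cut-offs in $t$ and $t'$.

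The curve $\kappa_{p,h}\circ Z$ is a geodesic $\gamma\in\T$, traversed at a speed comparable to $h$ and hence to $h_\gamma$. The measure $d\gamma$ is comparable to $h^{d+1}dz$ times spherical measure in $\omega/|\omega|$. Therefore $h^{d+1}Q^S_{N,1}(U)$ and $h^{d+1}Q^S_{N,2}(U)$ are comparable to the integrals $\J(u)$ and $\I(u)$ with the factor $q_1(z/S)$ inserted. The comparison is pointwise in $z$, with constants independent of $R$ and $S$.

Let $Q^S_{\infty,j}$ be the corresponding forms for the model \eqref{e:model}, in which
\[
Z(t)=(z_0+|\omega|^2t^2/2,\ z'+t\omega),\qquad \mathsf e(t)=e^{-|\omega|^2t^2/2}.
\]
For fixed $\ell=t-t'$, substitute
\[
(z,\omega,t')\mapsto\big(Z(t'),V\big),\qquad V=\ell^{-1}\big(Z(t'+\ell)-Z(t')\big).
\]
In the model $V=((t'+\ell/2)|\omega|^2,\omega)$, so this is a diffeomorphism from $\{\omega\ne0\}$ onto its image. As $N\to\infty$, the actual maps and the functions $\mathsf e$ converge to those of the model in $C^\infty_{\rm loc}$, uniformly in $p$ and for bounded $\ell$. So for large $N$ the actual maps are diffeomorphisms near the compact support of the cut-offs. Each form then becomes $\iiint a(z,V,\ell)\langle U(z+\ell V),U(z)\rangle\,dz\,dV\,d\ell$. The amplitudes $a$ have supports in a fixed ball and converge in the norm $[\,\cdot\,]$ of Lemma \ref{l:kernel}. Hence, for fixed $R$ and $S$,
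\begin{equation}\label{e:conv}
|Q^S_{N,j}(U)-Q^S_{\infty,j}(U)|\le o(1)\|U\|^2_{H^{-1/2}}\qquad(N\to\infty),
\end{equation}
uniformly in $p$ and $U$.

\smallskip\noindent\textbf{Step (3).} \emph{The model.}
Let $Q_j$ be $Q^S_{\infty,j}$ without the factor $q_1$. In the model, the operator $U\mapsto\int e^{-i\lambda t}\mathsf e(t)^jU(Z(t))\,dt$ is a Fourier multiplier in $z$. At frequency $\zeta=(\xi,\eta)$ its symbol $m_j$ is a Gaussian integral, with
\[
|m_j(\zeta,\omega,\lambda)|^2=\frac{2\pi}{|\omega|^2\sqrt{j^2+\xi^2}}\exp\Big(-\frac{j(\omega\cdot\eta-\lambda)^2}{|\omega|^2(j^2+\xi^2)}\Big).
\]
Integrating first in the direction of $\eta$ shows that, uniformly in $\lambda$,
\[
\int q_2|m_j|^2d\omega\lesssim\jb\xi^{-1}\min(1,\jb\xi/|\eta|)\asymp\jb\zeta^{-1}.
\]
For $\lambda=0$ the reverse inequality holds as well. Indeed, since $d\ge3$, the set $\{\omega\in S^{d-2}:|\omega\cdot\eta|\le\jb\xi\}$ has measure $\gtrsim\min(1,\jb\xi/|\eta|)$. The form $Q_1$ integrates $|m_1|^2$ against the finite measure $\jb\lambda^{-2}d\lambda$, and $Q_2$ evaluates $|m_2|^2$ at $\lambda=0$. By Plancherel's theorem,
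\begin{equation}\label{e:modelest}
Q_1(U)\lesssim\|U\|^2_{H^{-1/2}}\lesssim Q_2(U).
\end{equation}

For $S'>S$, Steps (1) and (2) give $Q^{S'}_{N,2}(U)-Q^S_{N,2}(U)\le C_Re^{-S/4}\|U\|^2_{H^{-1/2}}$ when $N$ is large. Keep $U$ fixed, and let first $N\to\infty$ and then $S'\to\infty$. This gives the same bound for $Q_2(U)-Q^S_{\infty,2}(U)$. Together with Step (1), \eqref{e:conv} and \eqref{e:modelest}, we obtain
\[
\J(u)\le\big(C+C_Re^{-S/4}+o(1)\big)\|u\|^2_{p,h},\qquad\I(u)\ge\big(c-C_Re^{-S/4}-o(1)\big)\|u\|^2_{p,h}.
\]
It remains to choose $S=S(R)$ and then $N(R)$.
\end{proof}

\section{Stability of the Weighted X-ray Transform}\label{s:weighted}

\begin{theorem}\label{t:linear}
Let $x$ satisfy \eqref{e:x} and let $\chi\in C_c^\infty(\{x>0\})$. Let $W$ be an invertible weight that is Lipschitz in $t$, with $|W^{-1}\partial_tW|\le A$. Then
\[
\|\chi f\|_{-1/2}\le Ce^{CA^2}\|W^{-1}\|_{L^\infty}\|I_Wf\|_{L^2(\T)},\qquad f\in L^2(M),
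\]
where $C$ depends only on the geometry, $x$ and $\chi$.
\end{theorem}

\begin{proof}
Let $R\ge1$ and $N\ge\max(4,R^2,A^2)$. Until $R$ is fixed, all constants are independent of $R$, $N$ and $A$.

\smallskip\noindent\textbf{Step (1).} \emph{A partition of unity.}
Take a real $\phi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\phi(\cdot-j)^2=1$. For $j\le0$ put $h_j=(e^{jR/N}/N)^{1/2}$. Choose $O((Rh_j)^{-d})$ smooth real functions $\phi_{j,i}$ on $\hat M$, each supported in a ball of radius $Rh_j$, with $\sum_i\phi_{j,i}^2=1$ and $\sum_i|d\phi_{j,i}|^2\lesssim(Rh_j)^{-2}$. The functions
\[
\psi_k=\phi(NR^{-1}\log x-j)\,\phi_{j,i},\qquad k=(j,i),
\]
form a smooth map $\psi=(\psi_k)$ from $\{x>0\}$ to the unit sphere of $\ell^2$. For unit vectors $v$ it satisfies $|d\psi(v)|\lesssim R^{-1}\big(N|dx(v)|/x+\sqrt{N/x}\big)$. So by \eqref{e:convex},
\begin{equation}\label{e:psi}
|\dot\psi_\gamma(t)|\lesssim\jb t/R,\qquad\gamma\in\T .
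\end{equation}

Set $u=x^{2N}f$ on $\{x>0\}$ and $u=0$ elsewhere. If $\psi_ku\ne0$, pick $p_k\in M\cap\supp\psi_k$ and let $\tilde h_k=\sqrt{x(p_k)/N}$. For $N$ large in terms of $R$, the support of $\psi_k$ lies in $\kappa_{p_k,\tilde h_k}(B_{CR})$. Applying Proposition \ref{p:local} to each $\psi_ku$ and summing gives
\begin{equation}\label{e:summed}
\J(\psi u)\lesssim\sum_k\|\psi_ku\|^2_{p_k,\tilde h_k}\lesssim\I(\psi u).
\end{equation}
These quantities are finite, because $\|E_\gamma u_\gamma\|_{L^2}^2\le\sqrt N\|f\circ\gamma\|_{L^2}^2$.

\smallskip\noindent\textbf{Step (2).} \emph{Absorption.}
Fix $\gamma\in\T$ and put $V(t)=W(\gamma,0)^{-1}W(\gamma,h_\gamma t)$. Then
\begin{equation}\label{e:data}
\int VE_\gamma^2u_\gamma\,dt=x_\gamma^{2N}h_\gamma^{-1}W(\gamma,0)^{-1}I_Wf(\gamma),\qquad x_\gamma^{2N}h_\gamma^{-1}\le\sqrt N .
\end{equation}
The length $\ell=h_\gamma|t|$ is bounded and $x_\gamma\le1$, so \eqref{e:convex} gives $E_\gamma(t)\le(1+c_0\ell^2)^{-N}\le e^{-c_1N\ell^2}$ with $c_1>0$. By Gr\"onwall's inequality and $N\ge A^2$,
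\[
|V|E_\gamma^{1/2}\le e^{A\ell-c_1N\ell^2/2}\le e^{A^2/(2c_1N)}\lesssim1 .
\]
As $h_\gamma\le N^{-1/2}$ and $E_\gamma$ decreases away from $t=0$, it follows that
\begin{equation}\label{e:V}
|\dot V|\lesssim AN^{-1/2}E_\gamma^{-1/2},\qquad|V-\id|\lesssim AN^{-1/2}|t|E_\gamma^{-1/2}.
\end{equation}
Regard $\psi_\gamma(t)$ as the isometry $Y\mapsto(\psi_k(\gamma(h_\gamma t))Y)_k$. Since $\psi_\gamma^*\psi_\gamma=\id$,
\[
\int E_\gamma^2(\psi u)_\gamma\,dt=\psi_\gamma(0)\int VE_\gamma^2u_\gamma\,dt+\int w\,E_\gamma(\psi u)_\gamma\,dt,
\]
where
\[
w(t)=E_\gamma(t)\big(\psi_\gamma(t)-\psi_\gamma(0)V(t)\big)\psi_\gamma(t)^*.
\]
Put $\delta=R^{-1}+AN^{-1/2}$. The bounds \eqref{e:E}, \eqref{e:psi} and \eqref{e:V} give
\[
|w|+|\dot w|\lesssim\delta\jb t^3E_\gamma^{1/2}\lesssim\delta\jb t^{-1}.
\]
Use \eqref{e:pair} and \eqref{e:data}, and integrate over $\T$:
\[
\I(\psi u)\le2N\|W^{-1}\|^2_{L^\infty}\|I_Wf\|^2_{L^2(\T)}+C\delta^2\J(\psi u).
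\]
Now fix $R$ large, and then take $N=N_0(1+A^2)$ with $N_0$ large. By \eqref{e:summed} the last term is absorbed, and
\begin{equation}\label{e:carleman}
\sum_k\|\psi_ku\|^2_{p_k,\tilde h_k}\lesssim N\|W^{-1}\|^2_{L^\infty}\|I_Wf\|^2_{L^2(\T)}.
\end{equation}

\smallskip\noindent\textbf{Step (3).} \emph{Removing the Carleman weight.}
The sum $\chi f=\sum_k(\chi x^{-2N}\psi_k)\,\psi_ku$ has $O(N^{1+d/2})$ non-zero terms. Each multiplier $\chi x^{-2N}\psi_k$ has $C^1$-norm at most $Ce^{CN}$. Also $\|\psi_ku\|_{-1/2}\lesssim\|\psi_ku\|_{p_k,\tilde h_k}$, since $\tilde h_k\le1$. So \eqref{e:carleman} proves the theorem.
\end{proof}

\section{Proof of the Stability Estimates}\label{s:proof}

\subsection{Bounded potentials}
\begin{proof}[Proof of Theorem \ref{t:main}(i) and Corollary \ref{c:holder}]
By Lemma \ref{l:x} and a partition of unity, we may assume that $\supp\chi\subset\{x>0\}$, with $x$ as in \eqref{e:x}. The weight in \eqref{e:pseudo} satisfies $|W^{-1}\partial_tW|\le2A$ and $|W^{-1}|\le e^{CA}$. A geodesic in $\T$ either misses $M$ or meets it in a segment contained in $O$. Hence Theorem \ref{t:linear} gives \eqref{e:main1}.

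For the corollary, take $\chi=1$ on $K$. Interpolate between $H^{-1/2}(M)$ and $H^s(M)$, understood as spaces of restrictions to $M^\inter$. The norm of the former is at most $\|\cdot\|_{-1/2}$.
\end{proof}

\subsection{Smoothing the potentials}
We turn to part (ii), where we may assume $\epsilon\le1/4$. For the rest of this section, constants may depend on $m$, $\epsilon$ and $B$, but not otherwise on the potentials. We approximate the weight by smooth ones, in the spirit of symbol smoothing \cite{Taylor}.

Let $M'\subset M_1^\inter$ be a compact neighbourhood of $M$. Split $\Phi$, extended by zero, by a finite partition of unity subordinate to charts. For $\nu\in\{1,2,4,\dots\}$, convolve each piece with $\nu^d\varphi(\nu\,\cdot)$, where $\varphi$ is a radial mollifier of small support, and call the sum $\Phi^\nu$. It is supported in $M'$, and $\|\Phi^\nu\|_{C^k}\lesssim_k\nu^k$. Define $\Psi^\nu$ in the same way.

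The Dirac mass minus $\varphi$ is the divergence of the vector field $|S^{d-1}|^{-1}z|z|^{-d}\int_{|y|>|z|}\varphi$, which is odd, integrable and compactly supported. Consequently every entry $a$ of $\Phi-\Phi^\nu$ or $\Psi-\Psi^\nu$ satisfies
\begin{equation}\label{e:a}
a=\nu^{-1}\sum_jY_jb_j,\qquad|a|+\sum_j|b_j|\lesssim\varpi_\nu:=\nu^{-\epsilon}+\mathbf 1_{\{\dist(\cdot,\partial M)\le C/\nu\}},
\end{equation}
with finitely many fixed smooth vector fields $Y_j$. A geodesic spends time $O(\nu^{-1/2})$ within distance $C/\nu$ of $\partial M$ (\S\ref{ss:ext}), so
\begin{equation}\label{e:varpi}
\sup_\gamma\|\varpi_\nu\circ\gamma\|_{L^2}\lesssim\nu^{-\epsilon}.
\end{equation}

Let $W$ and $W^\nu$ be the weights \eqref{e:pseudo} of $(\Phi,\Psi)$ and $(\Phi^\nu,\Psi^\nu)$. Take a smooth $\chi'$ supported in $M'$ and equal to $1$ near $M$. For functions $f$ on $\hat M$, put
\[
Tf=I_W(\chi'f),\qquad T^\nu f=I_{W^\nu}(\chi'f).
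\]
These are supported in the compact set of geodesics that meet $M'$. From \eqref{e:duhamel}, \eqref{e:varpi} and the differential equation for the propagators,
\begin{equation}\label{e:Wnu}
\sup_\gamma\|W-W^\nu\|_{H^1_t\cap L^\infty_t}\lesssim\nu^{-\epsilon},\qquad|\partial_\gamma^\alpha W^\nu|+|\partial_t\partial_\gamma^\alpha W^\nu|\lesssim\nu^{|\alpha|},\qquad\|W^\nu\|_{C^k}\lesssim\nu^k,
\end{equation}
the last two on compact sets of geodesics. In particular, by \eqref{e:IW},
\begin{equation}\label{e:E1}
\|(T-T^\nu)f\|_{L^2(\G)}\lesssim\nu^{-\epsilon}\|f\|_{-1/2}.
\end{equation}
The oscillation of $a$ expressed by \eqref{e:a} gives a further half power of $\nu$.

\begin{lemma}\label{l:bilinear}
We have $\|(T-T^\nu)f\|_{L^2(\G)}\lesssim\nu^{-(1+\epsilon)/2}\|f\|_0$.
\end{lemma}

\begin{proof}
Let $f_\lambda$, for $\lambda\in\{1,2,4,\dots\}$, be the spectral projection of $f$ to frequencies $(1+\Delta_{\hat M})^{1/2}\in[\lambda,2\lambda)$. The sum of the terms with $\lambda\ge\nu$ is covered by \eqref{e:E1}. Put $s=\frac12-\frac\epsilon4$. As there are $O(\log\nu)$ other terms, it suffices to prove
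\begin{equation}\label{e:E2}
\|(T-T^\nu)f_\lambda\|_{L^2(\G)}\lesssim\nu^{-\epsilon-s}\|f\|_0,\qquad\lambda<\nu .
\end{equation}
By \eqref{e:duhamel} and $P(t',t)=P(t',0)P(0,t)$, each entry of $(T-T^\nu)f_\lambda(\gamma)$ is a finite sum of integrals
\[
\iint_{\pm(t-t')>0}w_1(t')\,a(\gamma(t'))\,w_2(t)\,F(\gamma(t))\,dt'\,dt .
\]
Here $a$ is as in \eqref{e:a}, $F$ is an entry of $\chi'f_\lambda$, and $w_1,w_2$ are bounded in $W^{1,\infty}$. A smoothly truncated Heaviside function has Fourier transform $O(\jb\cdot^{-1})$. So each such integral is $\lesssim\|a\circ\gamma\|_{H^{-1/2}}\|F\circ\gamma\|_{H^{-1/2}}$.

Cover the set of geodesics that meet $M'$ by boundedly overlapping balls $\mathcal B\subset\G$ of radius $c/\lambda$, where $c$ is small. Since $\dim\G=2d-2$, the rescaled Sobolev inequality and \eqref{e:globalav} give
\begin{equation}\label{e:sup}
\begin{split}
\sum_{\mathcal B}\sup_{\gamma\in\mathcal B}\|F\circ\gamma\|^2_{H^{-1/2}}&\lesssim\sum_{|\alpha|\le d}\lambda^{2d-2-2|\alpha|}\int\|\partial_\gamma^\alpha(F\circ\gamma)\|^2_{H^{-1/2}}\,d\gamma\\
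&\lesssim\sum_{j\le d}\lambda^{2d-2-2j}\|F\|_{j-s}^2\lesssim\lambda^{2d-2-2s}\|f\|_0^2 .
\end{split}
\end{equation}
We claim that, for each ball,
\begin{equation}\label{e:tube}
\int_{\mathcal B}\|a\circ\gamma\|^2_{H^{-1/2}}\,d\gamma\lesssim\lambda^{2-2d}(\lambda/\nu)^{2s}\nu^{-2\epsilon}.
\end{equation}
Multiplying \eqref{e:sup} and \eqref{e:tube} gives \eqref{e:E2}.

To prove \eqref{e:tube}, fix a small $\ell>0$ and use a finite partition of unity in time to reduce to $|t-t_1|\le\ell/4$. Let $\kappa(z_1,z')$ be the point with Fermi coordinates $(t_1+\ell z_1,\ell z'/\lambda)$ along the central geodesic of $\mathcal B$. The only Christoffel symbols that acquire a factor $\lambda$ are $\Gamma^k_{11}$ with $k>1$, and these vanish on the axis. So Lemma \ref{l:average}(a) holds with $J=C\lambda^{1-d}$. If $c$ is small, then at the times considered the geodesics of $\mathcal B$ lie in $\kappa(B_{1/2})$ and have bounded coordinate velocity. Thus (b) holds with $r=1$.

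Apply \eqref{e:varpi} to the short geodesics of $\kappa^*g$ with initial data $(z,e_1)$, whose speeds are comparable to $\ell$, and integrate over $z\in B_{3/2}$. This gives $\|\varpi_\nu\circ\kappa\|_{L^2(B_1)}\lesssim\nu^{-\epsilon}$. Let $\tilde a$ be $a\circ\kappa$ times a fixed cut-off that is supported in $B_1$ and equals $1$ on $B_{1/2}$. The fields $\lambda^{-1}\kappa^*Y_j$ are bounded in $C^\infty$, so \eqref{e:a} yields
\[
\|\tilde a\|_{L^2}\lesssim\nu^{-\epsilon},\qquad\|\tilde a\|_{H^{-1}}\lesssim(\lambda/\nu)\nu^{-\epsilon}.
\]
Hence $\|\tilde a\|_{H^{-s}}\lesssim(\lambda/\nu)^s\nu^{-\epsilon}$, and Lemma \ref{l:average} with $\sigma=\frac12$ gives \eqref{e:tube}.
\end{proof}

\begin{proposition}\label{p:approx}
For $-\frac12\le s\le0$, the operator $T-T^\nu:H^s(\hat M)\to H^{s+1/2}(\G)$ has norm $O(\nu^{-\epsilon/8})$.
\end{proposition}

\begin{proof}
By \eqref{e:E1}, interpolation and dyadic summation, it suffices to show that $T_\nu:=T^{2\nu}-T^\nu$ has norm $O(\nu^{-\epsilon/8})$ from $L^2$ to $H^{1/2}$. Let $\Pi$ be the spectral projection to frequencies at most $\Lambda=\nu^{1+\epsilon/2}$.

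By \eqref{e:Wnu}, $\|T_\nu\Pi f\|_{H^k}\lesssim_k\Lambda^k\|f\|_0$. Interpolating with Lemma \ref{l:bilinear}, for an integer $k\ge4/\epsilon$, gives
\[
\|T_\nu\Pi f\|_{H^{1/2}}\lesssim\nu^{-\frac{1+\epsilon}2(1-\frac1{2k})}\Lambda^{1/2}\|f\|_0\le\nu^{-\epsilon/8}\|f\|_0 .
\]
Differentiating once in $\gamma$ and using \eqref{e:IW} and \eqref{e:Wnu}, we also have
\[
\|T_\nu f\|_{H^1}\lesssim\nu^{-\epsilon}\|f\|_{1/2}+\nu\|f\|_{-1/2}.
\]
So $T_\nu(1-\Pi)$ has norm $O(\nu^{-\epsilon/2})$ from $H^{1/2}$ to $H^1$. By \eqref{e:E1} the same holds from $H^{-1/2}$ to $L^2$, and hence from $L^2$ to $H^{1/2}$.
\end{proof}

\subsection{Layer stripping for the regularity}
Part (i) already controls $\Phi-\Psi$ in $H^{-1/2}$, so it remains to gain half a derivative. Fix $x$ as in \eqref{e:x}. Choose $\theta_1\in C_c^\infty(\G)$, supported on geodesics contained in $O_1$, and equal to $1$ on the compact set of geodesics that lie in $\{x\ge0\}$ and meet $M$. From now on,
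\[
f=\Phi-\Psi,\qquad D=\|\theta_1Tf\|_{H^{1/2}(\G)} .
\]

\begin{lemma}\label{l:step}
There are $\delta_0,\eta_0>0$ with the following property. For each $p\in M\cap\{x>0\}$ there are $\chi_1,\chi_2,\chi_+\in C_c^\infty(\{x>0\})$, with $\chi_1=1$ near $p$ and $\supp\chi_+\subset\{x>x(p)+\delta_0\}$, such that
\[
\|\chi_1f\|_s\lesssim D+\|\chi_+f\|_s+\|\chi_2f\|_{s'}\qquad\text{for }-\tfrac12\le s'\le s\le\min(0,s'+\eta_0).
\]
\end{lemma}

\begin{proof}
Fix a small $r_1>0$, depending only on the geometry and $\chi'$, and let $\delta_0=c_0r_1^2/3$. Let $q\ge0$ be a smooth function on $SM_1$, positive on $\Sigma_p=\{v\in S_pM_1:dx(v)=0\}$ and supported close to this set. If the support is small enough, then by convexity the geodesics starting in $\supp q$ lie in $\{x\ge x(p)/2\}$, and they lie in $\{x\ge x(p)+2\delta_0\}$ at times $|t|\ge r_1$. Choose $\chi_0,\chi_+\in C_c^\infty(\{x>0\})$ with $\chi_0+\chi_+=1$ on $\{x\ge x(p)/2\}$, with $\supp\chi_0\subset\{x<x(p)+2\delta_0\}$, and with $\chi_+$ supported as required. Let $\chi_2=1$ on $\supp\chi_0$.

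By \eqref{e:Wnu} we can fix $\nu_0$ such that $|(W^{\nu_0})^{-1}W^\nu-\id|\le\frac12$ for all $\nu\ge\nu_0$. Define
\[
LF(z)=\int_{S_zM_1}q(z,v)\,W^{\nu_0}(z,v)^{-1}F(\gamma_{z,v})\,dv,
\]
where $\gamma_{z,v}\in\G$ is the geodesic through $(z,v)$. This operator maps $H^\sigma(\G)$ to $H^{\sigma+1/2}(\hat M)$ for $0\le\sigma\le1$. For $\sigma=0$ this is the dual of \eqref{e:IW}; the case $\sigma=1$ follows by differentiating under the integral, and the others by interpolation. Put $\N=LT\chi_0$ and $\N^\nu=LT^\nu\chi_0$. By Proposition \ref{p:approx},
\begin{equation}\label{e:Nnu}
\|\N-\N^\nu\|_{H^s\to H^{s+1}}\lesssim\nu^{-\epsilon/8},\qquad-\tfrac12\le s\le0 .
\end{equation}
The operator $T^1$ is bounded from $H^s$ to $H^{s+1/2}$, by \eqref{e:IW}, differentiation and interpolation. So is $T$, by Proposition \ref{p:approx}. As $\N f=L\theta_1Tf-LT\chi_+f$, we get
\begin{equation}\label{e:Nf}
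\|\N f\|_{s+1}\lesssim D+\|\chi_+f\|_s .
\end{equation}

The operator $\N^\nu$ integrates only over times $|t|\le r_1$. It is therefore a classical pseudodifferential operator of order $-1$, whose symbol seminorms are bounded in terms of finitely many derivatives of the weights (see \cite[\S4]{FSU}). Near $p$ its principal symbol is
\[
2\pi\int_{S_zM_1}\delta(\zeta(v))\,q\,(W^{\nu_0})^{-1}W^\nu\,dv .
\]
Since $d\ge3$, every hyperplane $\ker\zeta\subset T_pM_1$ meets $\Sigma_p$. So the Hermitian part of this symbol is at least $c|\zeta|^{-1}$ over a neighbourhood of $p$, for all $\nu\ge\nu_0$. Take $\chi_1$ supported in that neighbourhood. G\aa rding's inequality gives
\[
\|\chi_1f\|_s\le C\|\N^\nu\chi_1f\|_{s+1}+C_\nu\|\chi_1f\|_{s-1/2},
\]
with $C$ independent of $\nu$. Fix $\nu$ large and absorb the error \eqref{e:Nnu}. This yields
\begin{equation}\label{e:elliptic}
\|\chi_1f\|_s\lesssim\|\N\chi_1f\|_{s+1}+\|\chi_2f\|_{-1/2}.
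\end{equation}

It remains to commute $\chi_1$ with $\N$. In a chart at $p$, average the formula for $\N^\nu$ smoothly over speeds $|v|\in(1,2)$ and substitute $v\mapsto(\exp_z(tv)-z)/t$. This puts $\N^\nu$ in the form of Lemma \ref{l:kernel} with $j=0$, and $[\N^\nu,\chi_1]$ in that form with $j=1$, in both cases with $[a]\lesssim\nu^{d+7}$. Thus $[\N^{2\nu}-\N^\nu,\chi_1]$ has norm $O(\nu^{d+7})$ from $H^{s'}$ to $H^{s'+2}$. By \eqref{e:Nnu}, it has norm $O(\nu^{-\epsilon/8})$ from $H^{s'}$ to $H^{s'+1}$. With $\eta_0=\epsilon/(20(d+7))$, the interpolated norms from $H^{s'}$ to $H^{s'+1+\eta_0}$ are summable over dyadic $\nu$. Therefore
\[
\|[\N,\chi_1]f\|_{s+1}=\|[\N,\chi_1]\chi_2f\|_{s+1}\lesssim\|\chi_2f\|_{s'} .
\]
Together with \eqref{e:Nf} and \eqref{e:elliptic}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
Call a point of $M\cap\{x>0\}$ \emph{$s$-good} if $\|\chi f\|_s\lesssim D$, uniformly in the potentials, for some cut-off $\chi$ equal to $1$ near it. By Theorem \ref{t:linear}, all points are $(-\frac12)$-good. Suppose that all points are $s'$-good, and let $s=\min(0,s'+\eta_0)$. Lemma \ref{l:step}, a partition of unity and induction on $j$ show that all points with $x>1-j\delta_0$ are $s$-good. Hence all points are $s$-good. After finitely many repetitions, all points are $0$-good.

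Cover $K$ by finitely many sets $\{x>0\}$ from Lemma \ref{l:x}. Each of the associated functions $\theta_1$ pulls back to an element of $C_c^\infty(\M_O)$. Choose $\theta\in C_c^\infty(\M_O)$ equal to $1$ on their supports. By \eqref{e:pseudo} and Lemma \ref{l:fold}, each of the quantities $D$ is $\lesssim\|\theta(C_\Phi-C_\Psi)\|_{H^{1/2}(\partial SM)}$, and \eqref{e:main2} follows.
\end{proof}

\section{Optimality}\label{s:sharp}

We prove Theorem \ref{t:sharp}. Let $I$ be the Euclidean $X$-ray transform, so that $C_\Phi=e^{I\Phi}$ when $m=1$. For potentials supported in $K=\bar B_{1/2}$, differences of data vanish near the glancing set. Their norms on $\partial SM$ and on $\G$ are then equivalent.

\subsection{The exponent and the class \texorpdfstring{$L^\infty$}{L-infinity}}
For (a), take $\Psi=0$ and $\Phi=\lambda^{-s}b(z)e^{i\lambda z_1}$ with $0\ne b\in C_c^\infty(B_{1/2})$. As $\lambda\to\infty$, $\Phi$ stays bounded in $L^\infty\cap H^s$ and $\|\Phi\|_{L^2}\asymp\lambda^{-s}$. On the other hand $\|C_\Phi-1\|_{L^2}\lesssim\lambda^{-s-1/2}$, by \eqref{e:forward}.

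For (b), take $\Psi=0$ and $\Phi=iH\phi''(z_1/\delta)b(z_2,\dots,z_d)$. Here $\phi$ and $b$ are non-zero real bump functions of small support, $H\to\infty$ and $\delta=e^{-H}$. Then $\Phi\to0$ in $L^p$, and
\[
\|\Phi\|_{-1/2}\gtrsim\|\Phi\|_0^2/\|\Phi\|_{1/2}\gtrsim H\delta .
\]
Since $I\Phi$ is imaginary, two integrations by parts give $|C_\Phi-1|\lesssim\min(1,H\delta^3/|v_1|^3)$ on lines of direction $v$. The lines of that direction which meet $\supp\Phi$ have measure $O(|v_1|+\delta)$. Hence
\[
\|C_\Phi-1\|^2_{L^2}\lesssim\int_0^1(v_1+\delta)\min(1,H^2\delta^6v_1^{-6})\,dv_1\lesssim H^{2/3}\delta^2 ,
\]
and $\|\Phi\|_{-1/2}/\|C_\Phi-1\|_{L^2}\gtrsim H^{2/3}\to\infty$.\qed

\subsection{Failure of the \texorpdfstring{$H^{1/2}$}{H(1/2)}-estimate on \texorpdfstring{$C^0$}{C0}-balls}
For (c) we use a theorem of Falconer \cite{Fal} (see also \cite{CCHK}): there is a Lebesgue null set in $\R^d$ which contains, for every $z\in\R^d$, a hyperplane through $z$ with the point $z$ removed.

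Choose a smooth $H_0$ equal to $1$ on $(-\infty,\frac1{16}]$ and to $0$ on $[\frac15,\infty)$. The function $\phi(z)=-\pi^{-1}\int_\R H_0'(|z|^2+t^2)\,dt$ lies in $C_c^\infty(B_{1/2})$. On a line at distance $\varrho$ from the origin, $I\phi=H_0(\varrho^2)$. So $I\phi=1$ on all lines that meet $\bar B_{1/4}$.

Let $\eta>0$ be small, and cover Falconer's set by an open set of measure less than $\eta^2$. Take an increasing sequence of smooth functions $0\le g_j\le1$, compactly supported in this open set, and eventually equal to $1$ on each of its compact subsets. Let $\mathcal O_j$ be the set of $(z,\xi)\in\R^d\times S^{d-1}$ such that $I((1-g_j)|\phi|)<\eta$ on every line through $z$ orthogonal to $\xi$. These sets are open and increasing, and their projections cover $\R^d$. By compactness, the projection of a single $\mathcal O_j$ covers $\bar B_{1/4}$. Put $\Theta=g_j\phi$, so that $\|\Theta\|_{L^\infty}\lesssim1$ and $\|\Theta\|_{L^2}\lesssim\eta$.

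Since $\mathcal O_j$ is open, we can choose finitely many $b_i\in C_c^\infty(B_{1/4},[0,1])$ and $\xi_i\in S^{d-1}$ such that
\begin{itemize}
\item the supports of the $b_i$ are disjoint and have diameter less than $\eta$;
\item $\sum_i\|b_i\|_{L^2}^2\ge|B_{1/4}|/2$ and $\supp b_i\times\{\xi_i\}\subset\mathcal O_j$;
\item any $d$ of the $\xi_i$ are linearly independent.
\end{itemize}
For large $\lambda$, set
\[
\Psi=\sum_ib_i(z)\exp(\sqrt{-1}\,\lambda\,\xi_i\cdot z),\qquad\Phi=\Theta+e^{-1}\Psi .
\]
These potentials are bounded independently of $\eta$ and $\lambda$, and $\|\Phi-\Psi\|_{L^2}\ge c-C\eta$ with $c>0$.

Let $y=I\Psi$. Since $I$ maps $L^2(B_{1/2})$ to $H^{1/2}$, we have $\|y\|_{H^{1/2}}\lesssim1$. Let $Z$ be the compact set of lines which, for some $i$, meet $\supp b_i$ and are orthogonal to $\xi_i$. Then $|I\Theta-1|<\eta$ near $Z$. As $\lambda\to\infty$, we have $y\to0$ in $L^2$, and by non-stationary phase $y\to0$ in $C^\infty_{\rm loc}$ off $Z$. No direction is nearly orthogonal to $d$ of the $\xi_i$, so $\|y\|_{L^\infty}\le(d-1)\eta+o(1)$. With $\mathsf r(y)=e^y-1-y$,
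\[
C_\Phi-C_\Psi=(e^{I\Theta}-1)+(e^{I\Theta-1}-1)\,y+e^{I\Theta}\mathsf r(y/e)-\mathsf r(y).
\]
We use the $H^{1/2}$-norm defined by differences. Composition with a function that vanishes at $0$ increases this norm at most by the Lipschitz constant. For smooth $w$ we also have $\|wF\|_{H^{1/2}}\lesssim\|w\|_{L^\infty}\|F\|_{H^{1/2}}+C_w\|F\|_{L^2}$.

The first term above therefore has norm $\lesssim\|\Theta\|_{L^2}\lesssim\eta$. The second has norm $O(\eta)+o(1)$, as one sees by splitting it with a cut-off near $Z$. So have the last two, because $\mathsf r$ has Lipschitz constant $O(\eta)$ on the disc of radius $d\eta$. Hence
\[
\limsup_{\lambda\to\infty}\|C_\Phi-C_\Psi\|_{H^{1/2}}\lesssim\eta .
\]
Letting $\eta\to0$ proves (c).\qed

\subsection{The constant \texorpdfstring{$e^{CA^2}$}{exp(CA2)}}
For (d) we construct a bounded operator-valued attenuation whose transport equation has a solution with Gaussian decay. We then truncate to finite dimension and rescale.

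\smallskip\noindent\textbf{Step (1).} \emph{A parametrix on the line.}
Let $\beta_1,\beta_2$ be smooth, odd, non-decreasing and equal to $1$ near $+\infty$, with $\supp\beta_1'\subset[-1,1]$ and $\supp\beta_2'\subset\{4\le|t|\le5\}$. Let $0\le\eta\le1$ be smooth and even, with $\eta=0$ on $[-2,2]$ and $\eta=1$ outside $[-3,3]$. Put
\begin{align*}
\beta(t,t')&=\eta(t')\beta_1(t)+(1-\eta(t'))\beta_2(t),\\
G(t,t')&=\tfrac12|t'-t|+\tfrac12\beta(t,t')(t'-t)\ \ge0 .
\end{align*}
Then $\partial_t^2G=\delta(t-t')-Q$, where $Q$ is smooth and supported in $\{|t|\le5,\ |t-t'|\ge1\}$, and $Q$ and all its derivatives are $O(\jb{t'})$. Both $G$ and $Q$ are invariant under $(t,t')\mapsto(-t,-t')$. For $t\ge5$ we have $G=(t'-t)_+$, and therefore
\begin{equation}\label{e:G}
\sup_t\int(G+|\partial_tG|)\,e^{t^2-t'^2}dt'<\infty .
\end{equation}
Fix a non-zero, even, smooth $\vartheta\ge0$ supported in $\{1\le|\varrho|\le2\}$. The function
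\[
\mathfrak m(t)=\int G(t,t+\varrho)\,e^{-(t+\varrho)^2}\vartheta(\varrho)\,d\varrho
\]
is smooth and even. It is positive, because $G(t,t+\varrho)\ge\varrho/2$ for $t,\varrho\ge0$.

\smallskip\noindent\textbf{Step (2).} \emph{An attenuation on Hilbert space.}
For large $\Lambda$, let $\mathcal H$ be the real Sobolev space $H^d(\R^d)$ with the norm $\|F\|^2=\sum_{|\alpha|\le d}\Lambda^{-2|\alpha|}\|\partial^\alpha F\|^2_{L^2}$. The functionals $\varepsilon_z(F)=\Lambda^{-d/2}F(z)$ depend continuously on $z$ in $\mathcal H^*$, and their norm is independent of $z$ and $\Lambda$. For $|z|\le\Lambda$, $v\in S^{d-1}$ and $t=z\cdot v$, define
\begin{align*}
U(z,v)&=\int G(t,t+s)\,e^{-|z+sv|^2}\varepsilon_{z+sv}\,ds\ \in\mathcal H^*,\\
(K_zF)(z+\varrho v)&=\frac{\vartheta(\varrho)}{\mathfrak m(t)}\int Q(t,t+s)\,e^{-(t+s)^2}F(z+sv)\,ds .
\end{align*}
The second expression is invariant under $(\varrho,v)\mapsto(-\varrho,-v)$, so it defines a function $K_zF$ on $\R^d$. Substituting $s=\varsigma\varrho$ gives
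\[
K_zF(y)=\int_{|\varsigma|\ge1/2}k_z(y,\varsigma)\,F(z+\varsigma(y-z))\,d\varsigma,\qquad|\partial_y^\alpha k_z|\lesssim_\alpha\Lambda^{|\alpha|}e^{-\varsigma^2/2}.
\]
Indeed, on the support of $k_z$ we have $1\le|y-z|\le2$ and $|t|\le5$, and the $y$-derivatives of $t=z\cdot(y-z)/|y-z|$ are $O(\Lambda)$. It follows that $\|K_z\|_{\mathcal H\to\mathcal H}\le C$, uniformly in $\Lambda$ and $|z|\le\Lambda$.

Let $X=v\cdot\nabla_z$. We have $Xt=1$ and $|z+sv|^2=|z|^2-t^2+(t+s)^2$, and $|z|^2-t^2$ is constant along lines. So for $F\in\mathcal H$,
\[
\langle X^2U-e^{-|z|^2}\varepsilon_z,F\rangle=-\int Q(t,t+s)\,e^{-|z+sv|^2}\varepsilon_{z+sv}(F)\,ds=-\langle U,K_zF\rangle,
\]
where the last equality is the definition of $\mathfrak m$. Thus $Y=(U,XU)$ solves
\[
XY+\mathcal A(z)Y=f(z),\qquad\mathcal A=\begin{pmatrix}0&-\id\\K_z^*&0\end{pmatrix},\qquad f=\begin{pmatrix}0\\e^{-|z|^2}\varepsilon_z\end{pmatrix}.
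\]
By \eqref{e:G}, $|Y|\lesssim e^{-|z|^2}$.

\smallskip\noindent\textbf{Step (3).} \emph{Truncation.}
Take an orthonormal basis of $\mathcal H$ in $C_c^\infty(\R^d)$ whose first element is the normalisation of a fixed non-negative bump function. Let $\pi_n$ project each copy of $\mathcal H^*\cong\ell^2$ to its first $n$ coordinates. Then $\mathcal A_n=\pi_n\mathcal A\pi_n$ and $f_n=\pi_nf$ are smooth and uniformly bounded on $\bar B_\Lambda$, and $|\int_{B_\Lambda}f_n\,dz|\gtrsim\Lambda^{-d/2}$. The range of $Y$ on $\bar B_\Lambda\times S^{d-1}$ is compact. So for large $n$,
\[
|(X+\mathcal A_n)\pi_nY-f_n|=|\pi_n\mathcal A(\pi_n-\id)Y|\le e^{-\Lambda^2}.
\]
Integrating $\partial_t\big(P_{\mathcal A_n}(0,t)\pi_nY\big)$ along a chord of $B_\Lambda$ now gives
\[
\Big|\int_0^\tau P_{\mathcal A_n}(0,t)f_n(\gamma(t))\,dt\Big|\le e^{C\Lambda-\Lambda^2}.
\]
By \eqref{e:duhamel}, this integral is the only non-zero block of $C_\Phi-C_\Psi$ for the potentials
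\[
\Phi=\begin{pmatrix}\mathcal A_n&f_n\\0&0\end{pmatrix},\qquad\Psi=\begin{pmatrix}\mathcal A_n&0\\0&0\end{pmatrix},\qquad m=2n+1 .
\]
Replace them by $\Lambda\Phi(\Lambda\,\cdot)$ and $\Lambda\Psi(\Lambda\,\cdot)$ on the unit ball. The scattering data are unchanged, and the new potentials are bounded by $A=C_1\Lambda$ for a fixed $C_1$. Finally $\|\Phi-\Psi\|_{-1/2}\gtrsim|\int(\Phi-\Psi)\,dz|\gtrsim\Lambda^{1-3d/2}$. This proves (d).\qed

\section{Statistical application}\label{s:stat}

We adopt the setting of \cite[\S6]{Bohr}, which follows \cite{MNP}. Thus $M$ is the closed unit ball, with a metric that admits a strictly convex function, and potentials take values in $\mathfrak{so}(m)$ or $\R^{m\times m}$. The sample $D_n$ consists of the values of $C_{\Phi_0}$, for a smooth $\Phi_0$, at $n$ independent uniform points of $\partial_+SM$, corrupted by independent standard Gaussian noise. The prior $\Pi_n$ is a Mat\'ern--Whittle field of regularity $\alpha$, multiplied by $n^{-d/(4\alpha+2d)}$.

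Put $\delta_n=n^{-\alpha/(2\alpha+d)}$. The contraction result for the data stated in \cite[\S6.4]{Bohr}, which does not use stability, is as follows. For integers $0\le k<\alpha-d/2$ and large $A$,
\[
\Pi_n\big(\|C_\Phi-C_{\Phi_0}\|_{L^2}\le A\delta_n,\ \|\Phi\|_{C^k}\le A\ \big|\ D_n\big)\to1\quad\text{in probability}.
\]
Applying Theorem \ref{t:main}(i) and Corollary \ref{c:holder} on this event gives the next result.

\begin{corollary}
For every $\alpha>d/2$ there is $C$ such that the posterior mass of $\{\|\Phi-\Phi_0\|_{-1/2}\le C\delta_n\}$ tends to $1$ in probability. If $k$ is an integer with $1\le k<\alpha-d/2$, the same holds for $\{\|\Phi-\Phi_0\|_{L^2(M)}\le C\delta_n^{2k/(2k+1)}\}$.
\end{corollary}

In \cite{Bohr}, neither the admissible $\alpha$ nor the rate is specified. Here every $\alpha>d/2+1$ gives contraction in $L^2$, and the exponent of the rate tends to $1/2$ as $\alpha\to\infty$.

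\section{Appendix}

\subsection{Extensions}\label{ss:ext}
Let $\varrho$ be the signed distance to $\partial M$ in $\hat M$, positive outside $M$. Since $\partial M$ is strictly convex, $\varrho+\varrho^2$ is strictly convex on a two-sided collar. We take $M_1=\{\varrho\le\varrho_1\}$ with $\varrho_1>0$ small. Along a geodesic that leaves $M$, $\varrho$ increases until the geodesic leaves $M_1$. This gives the properties stated in \S\ref{ss:ideas}.

By convexity, each passage of a geodesic through the collar spends time $O(\sqrt\delta)$ in $\{|\varrho|\le\delta\}$. Geodesics of $M_1$ have bounded length, so for small $\delta$ only boundedly many passages reach this set. The total time spent there is thus $O(\sqrt\delta)$.

\begin{lemma}\label{l:x}
Let $O$ satisfy the foliation condition and let $p\in O$. For all sufficiently small $\varrho_1$ there are $O_1$ and $x$ as in \eqref{e:x} with $x(p)>0$.
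\end{lemma}

\begin{proof}
Suppose that $z\in O$ is a critical point or a minimum point of $\rho$. Then $\rho$ increases strictly along every geodesic issuing from $z$, and these geodesics stay in $O$ by the exhaustion property. Any two points of $M$ are joined by a geodesic, as $M$ is compact and connected with strictly convex boundary. Hence $O=M$, and $z$ is the unique minimum point of $\rho$.

If $z=p$, compose $\rho$ with a diffeomorphism of $M$ that is close to the identity and moves $p$, as in \cite[Lemma 5.4]{Bohr}. We can then choose $\inf\rho<c'<c<\rho(p)$, and $d\rho\ne0$ on the compact set $K'=\{\rho\ge c'\}\subset M$.

Extend $\rho$ smoothly to a neighbourhood of $K'$ in $\hat M$, and let $\pi:M_1\to M$ be the nearest point projection. If $\varrho_1$ is small, then on $\pi^{-1}(K')$ the extension is strictly convex, has no critical point, and satisfies $|\rho-\rho\circ\pi|<c-c'$. Let $O_1=\pi^{-1}(\{z\in O:\rho(z)>c'\})$, and let $x$ be a small positive multiple of $\rho-c$. Then $\{x\ge0\}=\pi^{-1}(K')\cap\{\rho\ge c\}$ is compact.
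\end{proof}

\subsection{Sobolev spaces}
\begin{lemma}\label{l:fold}
Let $F$ be a function on $\partial_+SM$. Regard it also as a function on $\G$, equal to zero on geodesics that miss $M$. Then $\|F\|_{H^{1/2}(\G)}\lesssim\|F\|_{H^{1/2}(\partial SM)}$.
\end{lemma}

\begin{proof}
The natural map $\partial_+SM\to\G$ is smooth and injective, and it is a local diffeomorphism away from $S\partial M$. So we may work near a glancing vector. Measure time on each nearby geodesic from the point where $\varrho$ is minimal. Then $\varrho=\varrho_0(\gamma)+t^2w(\gamma,t)$ with $w>0$ and $d\varrho_0\neq0$.

Take coordinates $(-\varrho_0,y)$ on $\G$, and $(a,y)$ on $\partial SM$ with $a=-t\sqrt w$. In these coordinates $\partial_+SM=\{a\ge0\}$, and the two extensions by zero are related by the map $(a,y)\mapsto(a|a|,y)$. The $H^{1/2}$-norm is equivalent to the sum of the $L^2$-norm and the $H^{1/2}$-seminorms in the first variable and in $y$. The $L^2$-norm and the seminorm in $y$ are controlled, because the Jacobian $2|a|$ is bounded. For the remaining seminorm, use its expression by differences together with
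\[
\frac{4|aa'|}{(a|a|-a'|a'|)^2}\le\frac4{(a-a')^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} Y.~M. Assylbekov and P.~Stefanov, \emph{Sharp stability estimate for the geodesic ray transform}, Inverse Problems 36 (2020); arXiv:1806.00707.

\bibitem{Bohr} J.~Bohr, \emph{Stability of the non-abelian $X$-ray transform in dimension $\ge3$}, J. Geom. Anal. 31 (2021), 11226--11269; arXiv:2008.07951.

\bibitem{CCHK} A.~Chang, M.~Cs\"ornyei, K.~H\'era and T.~Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. 328 (2018); arXiv:1701.01405.

\bibitem{Esk} G.~Eskin, \emph{On non-abelian Radon transform}, Russ. J. Math. Phys. 11 (2004), 391--408.

\bibitem{Fal} K.~J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) 53 (1986), 48--64.

\bibitem{FSU} B.~Frigyik, P.~Stefanov and G.~Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. 18 (2008), 89--108.

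\bibitem{GLPS} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988), 110--125.

\bibitem{GN} F.~O. Goncharov and R.~G. Novikov, \emph{A breakdown of injectivity for weighted ray transforms in multidimensions}, Ark. Mat. 57 (2019); arXiv:1711.06163.

\bibitem{HU} S.~Holman and G.~Uhlmann, \emph{On the microlocal analysis of the geodesic X-ray transform with conjugate points}, J. Differential Geom. 108 (2018); arXiv:1502.06545.

\bibitem{MNP} F.~Monard, R.~Nickl and G.~P. Paternain, \emph{Consistent inversion of noisy non-Abelian X-ray transforms}, Comm. Pure Appl. Math. 74 (2021); arXiv:1905.00860.

\bibitem{Nov} R.~G. Novikov, \emph{On determination of a gauge field on $\R^d$ from its non-abelian Radon transform along oriented straight lines}, J. Inst. Math. Jussieu 1 (2002), 559--629.

\bibitem{PS21} G.~P. Paternain and M.~Salo, \emph{A sharp stability estimate for tensor tomography in non-positive curvature}, Math. Z. 298 (2021); arXiv:2001.04334.

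\bibitem{PS23} G.~P. Paternain and M.~Salo, \emph{Carleman estimates for geodesic X-ray transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 56 (2023).

\bibitem{PSUZ} G.~P. Paternain, M.~Salo, G.~Uhlmann and H.~Zhou, \emph{The geodesic X-ray transform with matrix weights}, Amer. J. Math. 141 (2019); arXiv:1605.07894.

\bibitem{Taylor} M.~E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

\bibitem{UV} G.~Uhlmann and A.~Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. 205 (2016), 83--120.

\bibitem{Vasy} A.~Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the presence of convexity}, arXiv:2012.14307.

\end{thebibliography}
\end{document}
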